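\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\sG}{\mathscr G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\rE}{\mathrm E}
\newcommand{\rd}{\mathrm d}
\newcommand{\bt}{\mathbf t}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}

\title{Minimax estimation of service time distribution in the $M/G/\infty$ queue\\
under arbitrary and optimal sampling designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The length of a stationary $M/G/\infty$ queue is read at $n$ time instances in $[0,T]$, and the service time distribution $G$, locally H\"older of order $\beta>0$, is to be estimated at a point. For every choice of the sampling times we determine the minimax risk up to a constant factor, uniformly in the arrival rate. It is given by a modulus of continuity of chi--square type and is attained by a quadratic estimator. We then find the best sampling times. For a fixed arrival rate the optimal risk is of order $T^{-1/2}+n^{-1/2}\ln n$ if $\beta\ge1$, and $T^{-1/2}+n^{-\beta/(\beta+1)}$ if $\beta<1$. It is attained by a multiscale design, whereas no regular grid does better than $n^{-\beta/(2\beta+1)}$. The matching lower bound, including the logarithm, holds even if the sampling times are chosen sequentially.
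\end{abstract}

\section{Introduction}

In the $M/G/\infty$ queue customers enter according to a Poisson process of rate $\lambda$, stay for independent times with distribution $G$, and leave. Let $X(t)$ be the number of customers present at time $t$. We study how accurately the value $G(x_0)$ can be recovered from $n$ readings of $X$ in $[0,T]$, and when these readings should be taken.

Estimation of $G$ without tracking customers goes back to Brown \cite{Brown}, whose data were the unmatched arrival and departure epochs. For such data Goldenshluger \cite{G18} constructed estimators and computed their mean squared errors exactly. Bingham and Pitts \cite{BP} and Pickands and Stine \cite{PS} used the fact that the covariance function of $X$ has derivative $-\lambda(1-G)$. Non--stationary input is treated in \cite{GK}.

Our starting point is the work of Goldenshluger \cite{G16}, where $X$ is read on a regular grid of step $\delta=T/n$. Its main theorem assumes that $G$ is $\beta$--H\"older near $x_0$ and has a bounded second moment. If $\delta\lesssim T^{-1/(2\beta+2)}$, it gives an estimator with risk $O(T^{-\beta/(2\beta+2)})$. A lower bound in a related Gaussian problem led to the suggestion that this rate is optimal. Later Sauri and Veraart \cite{SV} studied trawl processes, a class which contains $X$. For a fixed smooth trawl function and $n\delta^3\to0$ they proved that the difference quotient of the empirical covariance is asymptotically normal at rate $T^{-1/2}$, even under long memory. Like them, we work with the increments of $X$.

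These results give upper bounds for regular grids. The design of measurements was put forward as one of the inverse problems of queueing theory in \cite{BKV}, and it was studied for the $M/M/1$ queue in \cite{Parker}. We know of no minimax theory for irregular or sequential sampling of the $M/G/\infty$ queue. This paper provides one.

Theorem~\ref{th:design} identifies the minimax risk for \emph{every} set of sampling times, up to constants which depend neither on this set nor on $\lambda$. The lower bound is proved for the queue itself, with no Gaussian approximation, and the second moment assumption is not needed. The regular grid is a special case (Corollary~\ref{cor:grid}), which sharpens the theorem of \cite{G16} in its own setting.

Theorem~\ref{th:optimal} shows that the regular grid is far from the best use of $n$ readings. Put $\lambda_*=\min\{\lambda,1\}$. The smallest risk over all designs and all estimators is of order $\min\{1,\varphi\}$, where
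\begin{equation}\label{eq:rate}
\varphi=\varphi(n,T,\lambda):=\frac1{\sqrt{\lambda_*T}}+\frac{\ln(e+\lambda_*n)}{\sqrt{\lambda_*n}}+(\lambda n)^{-\beta/(\beta+1)} .
\end{equation}
This holds for all $n,T,\lambda$ and $\beta$, whether or not a sampling time may depend on the earlier readings. For fixed $\lambda$, with $T$ chosen in the best way in each line, the rates compare as follows.
\begin{center}
\begin{tabular}{lcc}
\hline
 & $\beta<1$ & $\beta\ge1$\\
\hline
Upper bound of \cite{G16} & $n^{-\beta/(2\beta+3)}$ & $n^{-\beta/(2\beta+3)}$\\
Minimax risk, best regular grid & $n^{-\beta/(2\beta+1)}$ & $n^{-\beta/(2\beta+1)}$\\
Minimax risk, best design & $n^{-\beta/(\beta+1)}$ & $n^{-1/2}\ln n$\\
\hline
\end{tabular}
\end{center}

Several tools are borrowed. Describing a minimax risk by a modulus of continuity, and finding an estimator by convex duality, are ideas of Donoho and Liu \cite{DL}, Donoho \cite{Donoho}, and Juditsky and Nemirovski \cite{JN}. Our readings are shared among scales as in the multilevel Monte Carlo method \cite{Giles}. The lower bounds combine the Fock space identity of Last and Penrose \cite{LP} with an elementary symmetry: two customers who are present together can exchange their departure times without changing $X$. In this way the likelihood is never needed.

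Section~\ref{sec:problem} states the problem, and Section~\ref{sec:process} gives the two properties of $X$ that we use. The main results are in Section~\ref{sec:main}. Section~\ref{sec:rate} deals with an unknown arrival rate, and Section~\ref{sec:proofs} contains the proofs.

\section{Problem formulation}\label{sec:problem}

We identify a customer with the pair $z=(s,y)$, $s<y$, of its arrival and departure times. The customers form a Poisson process $\eta$ whose intensity measure $\nu$ is the image of $\lambda\,\rd s\,\rd G(x)$ under $(s,x)\mapsto(s,s+x)$. Both marginals of $\nu$ equal $\lambda$ times Lebesgue measure, and
\[
X(t)=\eta\{(s,y):s\le t<y\}.
\]
Except in Section~\ref{sec:rate}, $\lambda$ is known.

\begin{definition}
Let $\beta,L>0$, $K\in(0,\infty]$ and $I=[x_0-d,x_0+d]$ with $0<d<x_0$. Write $\lfloor\beta\rfloor$ for the largest integer strictly below $\beta$. The \emph{H\"older constant} of a function $f\in C^{\lfloor\beta\rfloor}(I)$ is
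\[
\sup_{x\ne x'\in I}|f^{(\lfloor\beta\rfloor)}(x)-f^{(\lfloor\beta\rfloor)}(x')|\,/\,|x-x'|^{\beta-\lfloor\beta\rfloor}.
\]
The class $\sG=\sG_\beta(L,I,K)$ consists of the distributions on $(0,\infty)$ with finite mean, second moment at most $K$, and H\"older constant at most $L$.
\end{definition}

For $K<\infty$ this is the class of \cite{G16}. For $K=\infty$ only finiteness of the mean remains, without which $X$ is infinite. Throughout, $b=\min\{\beta,1\}$. The letters $c,C$ and the sign $\asymp$ refer to positive constants depending on $\beta,L,K,x_0,d$ only.

A \emph{fixed design} $\bt$ is a set of times $0\le t_1<\dots<t_n\le T$. In a \emph{sequential design} $t_1\in[0,T]$ is given, and $t_{k+1}\in[t_k,T]$ is a function of $X(t_1),\dots,X(t_k)$; repetitions allow for early stopping. In both cases the minimax risk is
\[
\cR^*(\bt)=\inf_{\hat G}\sup_{G\in\sG}\big[\rE_G|\hat G-G(x_0)|^2\big]^{1/2},
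\]
where $\hat G$ ranges over functions of $X(t_1),\dots,X(t_n)$. We write $\cR^{\rm fix}_{n,T}$ and $\cR^{\rm seq}_{n,T}$ for the infimum of $\cR^*(\bt)$ over fixed and over sequential designs with at most $n$ points in $[0,T]$.

\section{Queue--length process}\label{sec:process}

For intervals $E,E'$ put $p_G(E,E')=\nu(E\times E')/\lambda$. If $\Gamma(x)=\int_{-\infty}^xG(v)\,\rd v$, then
\begin{equation}\label{eq:p}
p_G\big((s,s'],(y,y']\big)=\Gamma(y'-s)-\Gamma(y'-s')-\Gamma(y-s)+\Gamma(y-s').
\end{equation}
For $E=(s,s']$ let $Y(E)=X(s')-X(s)$.

A design divides the line into \emph{cells} $E_i=(t_i,t_{i+1}]$, $0\le i\le n$, where $t_0=-\infty$ and $t_{n+1}=\infty$. For a fixed design and $1\le i\le j<n$ put $\delta_i=|E_i|$, $Y_i=Y(E_i)$ and $p_{ij}(G)=p_G(E_i,E_j)$. Define
\begin{align*}
Z_{ij}&=-Y_iY_j/\lambda, & v_{ij}(G)&=\delta_i\delta_j+p_{ij}(G)/\lambda\qquad(i<j),\\
Z_{ii}&=\delta_i-Y_i^2/(2\lambda), & v_{ii}(G)&=\delta_i^2+\delta_i/\lambda .
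\end{align*}
The form of the marginals of $\nu$ shows that, for a bounded interval $W$ and a cell $E_i\subset W$,
\begin{equation}\label{eq:row}
\sum_{j\ge i:\,E_j\subset W}v_{ij}\le\delta_i\Big(|W|+\frac2\lambda\Big),\qquad
\sum_{j\le i:\,E_j\subset W}v_{ji}\le\delta_i\Big(|W|+\frac2\lambda\Big).
\end{equation}

\begin{proposition}\label{pr:var}
For every $G$ with finite mean $\rE_GZ_{ij}=p_{ij}(G)$, and for all real weights $w_{ij}$
\[
\var_G\Big(\sum_{i\le j}w_{ij}Z_{ij}\Big)\le16\sum_{i\le j}w_{ij}^2\,v_{ij}(G).
\]
\end{proposition}

The second property is the exchange symmetry. For a function $F$ of $\eta$ let $D_zF=F(\eta+\varepsilon_z)-F(\eta)$, where $\varepsilon_z$ is the unit mass at $z$, and let $D^k_{z_1,\dots,z_k}=D_{z_1}\cdots D_{z_k}$. Suppose that $F$ depends on $\eta$ only through the path $X$, and that $\max\{s,s'\}<\min\{y,y'\}$. Adding the customers $(s,y),(s',y')$ gives the same path as adding $(s,y'),(s',y)$. Hence
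\begin{equation}\label{eq:exchange}
D_{(s,y)}F-D_{(s,y')}F-D_{(s',y)}F+D_{(s',y')}F
=D^2_{(s,y'),(s',y)}F-D^2_{(s,y),(s',y')}F .
\end{equation}
First differences are integrated against $\nu$, which is of order $\lambda$, and second differences against $\nu^2$, which is of order $\lambda^2$. The factor gained through \eqref{eq:exchange} makes our lower bounds uniform in heavy traffic.

\section{Estimation of service time distribution}\label{sec:main}

\subsection{Minimax risk under a given design}

For a fixed design define
\[
\varrho_\bt^2(G_0,G_1)=\sum_{1\le i\le j<n}\frac{[p_{ij}(G_1)-p_{ij}(G_0)]^2}{v_{ij}(G_0)+v_{ij}(G_1)},
\]
\[
\omega(\bt)=\sup\big\{G_1(x_0)-G_0(x_0):\ G_0,G_1\in\sG,\ \varrho_\bt(G_0,G_1)\le1\big\}.
\]
Thus $\omega(\bt)$ is the maximum of a linear functional under explicit convex constraints.

\begin{theorem}\label{th:design}
For every fixed design $\bt$ and every $\lambda>0$,
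\[
c\,\omega(\bt)\le\cR^*(\bt)\le6\,\omega(\bt).
\]
The upper bound is attained by an estimator of the form $w_0+\sum_{i\le j}w_{ij}Z_{ij}$.
\end{theorem}

\begin{corollary}\label{cor:grid}
For the regular grid $t_i=i\delta$, $T=n\delta$, and all $n,\delta,\lambda$,
\[
\cR^*(\bt)\asymp\min\big\{1,\ \delta^\beta+(\lambda_*T)^{-1/2}\big\}.
\]
Moreover, if $(\lfloor\beta\rfloor+2)\delta\le2d$ and $T>x_0+d$, then, with $C(\beta)$ depending on $\beta$ only,
\begin{equation}\label{eq:grid}
\cR^*(\bt)\le C(\beta)\Big[L\delta^\beta+\Big(\frac{x_0+1/\lambda}{T-x_0-d}\Big)^{1/2}\Big].
\end{equation}
\end{corollary}

\begin{remark}
The conditions for \eqref{eq:grid} follow from those of \cite[Theorem~1]{G16}. For fixed $\lambda$, the rate $T^{-\beta/(2\beta+2)}$ is therefore not minimax once $\delta=o(T^{-1/(2\beta+2)})$. This does not contradict the Gaussian lower bound of \cite{G16}. The spectral densities used there have a peak of fixed height at a frequency tending to infinity, while that of $X$ is at most $4\lambda$ divided by the squared frequency.
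\end{remark}

\subsection{Design and estimator construction}\label{sec:construction}

The construction rests on the fact that each Haar coefficient of $G$ is proportional to the covariance of two increments of $X$. Four readings thus give an unbiased estimate of it, however fine the scale.

Let $M=2x_0$ and $h_j=M2^{-j}$. For $x\in[0,M)$ let $\vartheta_j$ be the average of $G$ over the interval $[kh_j,(k+1)h_j)$, $k\in\mathbb Z$, which contains $x$. For $j\ge1$ let $c_j$ be the midpoint of the corresponding interval of level $j-1$. Put $\epsilon_j=1$ if $x\ge c_j$, and $\epsilon_j=-1$ otherwise. Finally, put $c_0=0$ and $\epsilon_0=1$. By \eqref{eq:p}, $\vartheta_0=p_G(E,E)/h_0$ when $|E|=h_0$, and for $j\ge1$ and $|E|=h_j$
\begin{equation}\label{eq:haar}
\vartheta_j-\vartheta_{j-1}=\epsilon_j\frac{\Gamma(c_j+h_j)-2\Gamma(c_j)+\Gamma(c_j-h_j)}{2h_j}
=\frac{\epsilon_j}{2h_j}\,p_G(E,E+c_j).
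\end{equation}

Assume that $T\ge6M$ and $\lambda_*n\ge C_0$. Let $J$ be the largest integer such that
\[
2^J\le\min\big\{(\lambda_*n)^{1/(2b)},\ (\lambda n)^{1/(b+1)}\big\}.
\]
The constant $C_0=C_0(b)\ge1$ is chosen so large that $8(J+1)\le n$. For $0\le j\le J$ put
\[
\sigma_j^2=1+\frac{2^{j(1-b)}}{\lambda},\qquad S=\sum_{j=0}^J\sigma_j,\qquad
m_j=\Big\lceil\min\Big\{\frac{n\sigma_j}{8S},\ (1-2^{-b/2})\,2^{-jb/2}\frac{T}{2h_j}\Big\}\Big\rceil .
\]
Starting at the origin, lay end to end $m_0$ left--open intervals of length $h_0$, then $m_1$ of length $h_1$, and so on. Call them $E_{jk}$, $1\le k\le m_j$. Define
\begin{equation}\label{eq:U}
U(x)=\sum_{j=0}^J\frac{\epsilon_j}{2h_jm_j}\sum_{k=1}^{m_j}Y(E_{jk})\,Y(E_{jk}+c_j).
\end{equation}
Our estimator $\hat G_*$ is the projection of $1-U(x_0)/\lambda$ onto $[0,1]$. The design consists of the endpoints of the intervals $E_{jk}$ and $E_{jk}+c_j$ for $x=x_0$. It has at most $2\sum_j(m_j+1)\le n/4+4(J+1)\le3n/4$ points. They lie in $[0,T]$, because $\sum_jm_jh_j\le T/2+2M$ and $c_j<M$.

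\subsection{Minimax risk under the optimal design}

\begin{theorem}\label{th:optimal}
For all $n\ge1$, $T>0$ and $\lambda>0$, with $\varphi$ given by \eqref{eq:rate},
\[
c\min\{1,\varphi\}\le\cR^{\rm seq}_{n,T}\le\cR^{\rm fix}_{n,T}\le C\min\{1,\varphi\}.
\]
The upper bound is attained by $\hat G_*$ if $T\ge6M$ and $\lambda_*n\ge C_0$, and by a constant otherwise.
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item[(i)] Let $\lambda$ be fixed. The number of readings which is necessary and sufficient for accuracy of order $T^{-1/2}$ is of order $T\ln^2T$ if $\beta\ge1$, and $T^{1/2+1/(2\beta)}$ if $\beta<1$. A regular grid needs $T^{1+1/(2\beta)}$.
\item[(ii)] If $\beta<1$ and $\lambda\ge n^{(1-\beta)/(2\beta)}$, the last term of \eqref{eq:rate} is at most $n^{-1/2}$. In sufficiently heavy traffic the rate is thus $T^{-1/2}+n^{-1/2}\ln n$ for every $\beta>0$.
\item[(iii)] One design can serve all points $x_0$. Any fixed $M>x_0$ may be used above, with constants depending on $M$. Continue the grid of level $j$ for $2^j$ further steps. Since $c_j$ is a multiple of $h_j$, we can then compute $U(x)$ for all $x\in[0,M)$. This takes at most $n/8+2(J+1)+2^{J+1}$ readings, which is less than $n$ for large $n$ if $\beta>1/2$ or if $\lambda$ is bounded.
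\end{enumerate}
\end{remark}

\section{Estimation of arrival rate}\label{sec:rate}

The statistic \eqref{eq:U} at $x=0$ estimates $\lambda$. Suppose that only a lower bound $\lambda_0\le\lambda$ is known. Build the design of Section~\ref{sec:construction} with $\lambda_0$ in place of $\lambda$, under the corresponding conditions on $n$ and $T$. For $x=0$ we have $c_j=h_j$, $j\ge1$. Hence $U(0)$ needs one more reading per level, and the total stays below $n$. Let $\hat\lambda=U(0)$. Let $\tilde G$ be the projection of $1-U(x_0)/\hat\lambda$ onto $[0,1]$, with $\tilde G=0$ if $\hat\lambda\le0$.

\begin{corollary}\label{cor:lambda}
If $\lambda\ge\lambda_0$, $G\in\sG$ and $G(x)\le Lx^b$ for all $x>0$, then
\[
\rE|\hat\lambda/\lambda-1|^2+\rE|\tilde G-G(x_0)|^2\le C\varphi^2(n,T,\lambda_0).
\]
\end{corollary}

In particular, for $\beta\ge1$ a single design and estimator attain the rate of Theorem~\ref{th:optimal} for such $G$ and all $\lambda\ge1$.

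\section{Proofs}\label{sec:proofs}

If $G\in\sG$, its Taylor polynomial of degree $\lfloor\beta\rfloor$ at any point of $I$ is bounded on $I$ by $1+L(2d)^\beta$. Hence the derivatives of $G$ up to order $\lfloor\beta\rfloor$ are bounded by $C$ on $I$. Since $0\le G\le1$, it follows that
\begin{equation}\label{eq:holder}
|G(x)-G(x_0)|\le C|x-x_0|^b\qquad\text{for all }x\ge0 .
\end{equation}

\subsection{Proof of Proposition~\ref{pr:var}}

We have $Y_i=\int e_i\,\rd\eta$ with $e_i(s,y)=\one_{E_i}(s)-\one_{E_i}(y)$. The joint cumulants of the $Y_i$ are the $\nu$--integrals of the products of the $e_i$. Thus $\rE Y_i=0$, $\rE Y_iY_j=-\lambda p_{ij}$ for $i<j$, and $\rE Y_i^2=2\lambda(\delta_i-p_{ii})$. This proves the first claim.

Let $\mathsf W$ be the symmetric matrix with entries $w_{ij}$. Up to an additive constant, $\sum w_{ij}Z_{ij}$ equals $-Y^\top\mathsf WY/(2\lambda)$. With $\Sigma=\int ee^\top\rd\nu$, the cumulant expansion of fourth moments gives
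\[
\var(Y^\top\mathsf WY)=2\tr(\mathsf W\Sigma\mathsf W\Sigma)+\int(e^\top\mathsf We)^2\,\rd\nu .
\]
Since $\int[f(s)-f(y)]^2\rd\nu\le4\lambda\|f\|_2^2$ for every $f$, we have $\Sigma\preceq4\lambda\,{\rm diag}(\delta_i)$. So the first term is at most $64\lambda^2\sum_{i\le j}w_{ij}^2\delta_i\delta_j$.

On $E_i\times E_j$ the function $e^\top\mathsf We$ vanishes if $i=j$. If $i<j$ it equals $w_{ii}+w_{jj}-2w_{ij}$, where weights with an index $0$ or $n$ are zero. So the second term is at most $6\lambda\sum_iw_{ii}^2\delta_i+12\lambda\sum_{i<j}w_{ij}^2p_{ij}$. Division by $4\lambda^2$ completes the proof. \qed

\subsection{Proofs of the upper bounds}

\paragraph{Upper bound in Theorem~\ref{th:design}.}
For $G_0,G_1\in\sG$ write
\[
g=G_1(x_0)-G_0(x_0),\qquad q_{ij}=p_{ij}(G_1)-p_{ij}(G_0),\qquad V_{ij}=v_{ij}(G_0)+v_{ij}(G_1),
\]
and abbreviate $\varrho=\varrho_\bt(G_0,G_1)$, $\omega=\omega(\bt)$. The class $\sG$ is convex. Contracting a pair towards its midpoint leaves $V_{ij}$ unchanged and multiplies $g$ and $\varrho$ by the same factor. Therefore $g\le\omega\max\{1,\varrho\}$, and in particular $\omega>0$. Consider
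\[
\mathcal L(w;g,q,V)=g-\sum w_{ij}q_{ij}+\frac1{4\omega}\sum w_{ij}^2V_{ij},\qquad
\min_w\mathcal L=g-\omega\varrho^2\le\omega .
\]
The vectors $(g,q,V)$ form a bounded convex set in a finite--dimensional space. The last inequality extends to its closure, because $V_{ij}\ge2\delta_i\delta_j>0$. The function $\mathcal L$ is affine in $(g,q,V)$, and it is convex and uniformly coercive in $w$. By the minimax theorem \cite{Sion} there is one $w$ with $\mathcal L\le\omega$ for all pairs.

Dropping the quadratic term shows that $G(x_0)-\sum w_{ij}p_{ij}(G)$ ranges over an interval of length at most $\omega$. Let $w_0$ be its midpoint. Taking $G_0=G_1=G$ gives $\sum w_{ij}^2v_{ij}(G)\le2\omega^2$. By Proposition~\ref{pr:var}, the mean squared error of $w_0+\sum w_{ij}Z_{ij}$ is at most $\omega^2/4+32\omega^2<36\omega^2$. \qed

\paragraph{Upper bound in Theorem~\ref{th:optimal}.}
If $T<6M$ or $\lambda_*n<C_0$, then $\varphi\ge c$ and there is nothing to prove. Otherwise $1-U(x_0)/\lambda$ is a linear form in the variables $Z$ of the design. Pairs of cells inside $E_{0k}$ have weight $1/(h_0m_0)$. For $j\ge1$, pairs inside $E_{jk}\times(E_{jk}+c_j)$ have weight $\epsilon_j/(2h_jm_j)$; these two intervals are disjoint, as $c_j\ge h_j$. No pair occurs twice, because the $E_{jk}$ are disjoint.

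By \eqref{eq:haar} the expectation of this form is $\vartheta_J$. By \eqref{eq:holder} the bias is at most
\[
Ch_J^b\le C\big[(\lambda_*n)^{-1/2}+(\lambda n)^{-b/(b+1)}\big]\le C\varphi .
\]
Also $p_G(E_{jk},E_{jk}+c_j)\le h_j[G(c_j+h_j)-G(c_j-h_j)]\le Ch_j^{1+b}$ for $j\ge1$. So the sum of the $v$'s over the pairs belonging to $E_{jk}$ is at most $Ch_j^2\sigma_j^2$. For $j=0$ the same bound follows from \eqref{eq:row}. By Proposition~\ref{pr:var} the variance is at most
\[
C\sum_{j=0}^J\frac{\sigma_j^2}{m_j}\le\frac{CS^2}{n}+\frac CT\sum_{j\ge0}\sigma_j^2\,2^{-j(1-b/2)}\le\frac{CS^2}n+\frac C{\lambda_*T}.
\]
We have $J+1\le C\ln(e+\lambda_*n)$. If $b=1$, then $S\le2(J+1)\lambda_*^{-1/2}$. If $b<1$, then
\[
S\le J+1+C\lambda^{-1/2}2^{J(1-b)/2}\le J+1+C\sqrt n\,(\lambda n)^{-b/(b+1)}.
\]
In both cases $S/\sqrt n\le C\varphi$. \qed

\paragraph{Proof of Corollary~\ref{cor:lambda}.}
The preceding argument used no property of $G$ other than \eqref{eq:holder}, which now also holds with $0$ in place of $x_0$. Moreover, $1+2^{j(1-b)}/\lambda$ decreases in $\lambda$. Hence $R_1=U(x_0)/\lambda-1+G(x_0)$ and $R_2=\hat\lambda/\lambda-1$ have second moments at most $C\varphi^2(n,T,\lambda_0)$. If $\hat\lambda\ge\lambda/2$, then $|\tilde G-G(x_0)|\le2|R_1|+2|R_2|$. Otherwise $|\tilde G-G(x_0)|\le1\le2|R_2|$. \qed

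\subsection{Auxiliary results for the lower bounds}

From now on $F$ is the indicator of an event determined by the readings, regarded as a function of $\eta$. For a sequential design, $F(\eta+\varepsilon_z)$ is obtained by running the design afresh on $\eta+\varepsilon_z$. In all cases $F$ is a function of the path $X$, so \eqref{eq:exchange} applies. Put $f_k(z_1,\dots,z_k)=\rE D^k_{z_1,\dots,z_k}F$. Let $\eta_s$ consist of the customers arriving strictly before $s$. For $z=(s,y)$ and $z'=(s',y')$ with $s<s'$ put
\[
g_1(z)=\rE[D_zF\mid\eta_s],\qquad g_2(z,z')=\rE[D^2_{z,z'}F\mid\eta_s].
\]

\begin{lemma}\label{lem:fock}
One has $\int f_1^2\,\rd\nu+\int f_2^2\,\rd\nu^2\le1$, \ $\rE\int g_1^2\,\rd\nu\le1$, \ and \ $\rE\int_{s<s'}g_2^2\,\rd\nu^2\le1$.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{LP}, every square integrable function $F$ of a Poisson process with $\sigma$--finite intensity $\nu$ satisfies
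\[
\rE F^2=(\rE F)^2+\sum_{k\ge1}\frac1{k!}\int f_k^2\,\rd\nu^k .
\]
As $\var F\le1/4$, the first bound follows. For $m=1,2$ apply the same identity to $g_m$ as a function of $\eta_s$. It gives $\rE g_m^2=\sum_{k\ge0}\frac1{k!}\int f_{k+m}^2\,\rd\nu^k$, where the $k$ integration variables have arrival times below $s$. Now integrate over the remaining $m$ variables, ordered by arrival time. By symmetry of $f_{k+m}$ the result is $\sum_{k\ge0}\frac1{(k+m)!}\int f_{k+m}^2\,\rd\nu^{k+m}\le\var F$.
\end{proof}

Let $G_*$ be a mixture of an atom close to zero and the uniform distribution on $I$. We take the position of the atom and the weight of the uniform part so small that $G_*\in\sG_\beta(L/2,I,K/2)$. Call a pair $(\bar G,\psi)$ \emph{admissible} if
\begin{itemize}
\item $\bar G\in\sG_\beta(3L/4,I,3K/4)$ and $\rd\bar G\ge\frac12\rd G_*$;
\item $\psi\in C^1$ is supported in the interior of $I$, and $\psi'$ has bounded variation and H\"older constant at most $C$, with $|\rd\psi'|\le C\,\rd\bar G$ as measures.
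\end{itemize}
For such a pair there is a constant $\theta_0\ge c$ such that $G^\theta=\bar G+\theta\psi'$, $0\le\theta\le\theta_0$, satisfies $\frac12\rd\bar G\le\rd G^\theta\le\frac43\rd\bar G$ and belongs to $\sG$. In what follows $\nu$, $\rE$, $f_k$ and $g_k$ refer to $G^\theta$. In particular,
\begin{equation}\label{eq:nu}
\rd\nu\ge c\lambda\,\rd s\,\rd y\quad\text{on }\{y-s\in I\}.
\end{equation}
Define
\[
\cD=\lambda\iint f_1(s,s+x)\,\rd s\,\rd\psi'(x).
\]

\begin{lemma}\label{lem:two}
Let $(\bar G,\psi)$ be admissible. If $|\cD|\le C$ for all $F$ and all $\theta\in[0,\theta_0]$, then $\cR^*(\bt)\ge c|\psi'(x_0)|$.
\end{lemma}

\begin{proof}
Only customers in $\mathbb X=\{s\le T,\ y>0\}$ affect $F$, and $\nu(\mathbb X)<\infty$. Thus
\[
\rE F=e^{-\nu(\mathbb X)}\sum_{k\ge0}\frac1{k!}\int_{\mathbb X^k}F(\varepsilon_{z_1}+\dots+\varepsilon_{z_k})\,\rd\nu^k .
\]
Termwise differentiation gives the well known formula $\frac{\rd}{\rd\theta}\rE F=\cD$; cf.\ \cite{MZ}. For a small constant $\theta_1$, the probabilities of any observable event under $G^0$ and $G^{\theta_1}$ therefore differ by at most $1/2$. Apply this to the event that an estimator is closer to $G^{\theta_1}(x_0)$ than to $G^0(x_0)$. Under one of the two distributions the error is at least $\theta_1|\psi'(x_0)|/2$ with probability at least $1/4$.
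\end{proof}

We shall localize in time. Let $r=d/7$, and fix a smooth function $\chi$ supported in $[-r,r]$ with $\int\chi=1$. For $u\in\mathbb R$ put
\[
\chi_u=\chi(\cdot-u),\qquad A_u=[u-2r,u+2r],\qquad B_u=[u+x_0-4r,u+x_0+4r],\qquad Q_u=A_u\times B_u.
\]
Then \eqref{eq:nu} holds on $Q_u$. Write $\alpha_i=|E_i\cap A_u|$ and $\Delta_if=f(t_{i+1})-f(t_i)$, compactly supported functions being zero at $\pm\infty$.

\begin{lemma}\label{lem:leibniz}
For each cell there are numbers $a_i,a_i'$ and a sampling time $s_i$ such that, for every $f$,
\[
\Delta_i(\chi_uf)=a_i\Delta_if+a_i'f(s_i),\qquad|a_i|\le C\one\{E_i\subset A_u\},\qquad|a_i'|\le C\alpha_i,
\]
and $s_i\in A_u$ whenever $a_i'\ne0$.
\end{lemma}

\begin{proof}
If $E_i\subset A_u$, take $a_i=\chi_u(t_{i+1})$, $a_i'=\Delta_i\chi_u$ and $s_i=t_i$. If not, the left side is zero unless $E_i$ has an endpoint $s_i$ in $[u-r,u+r]$. In that case the other endpoint is outside $A_u$, so $\alpha_i\ge r$ and the left side equals $\pm\chi_u(s_i)f(s_i)$.
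\end{proof}

\subsection{Lower bound in Theorem~\ref{th:design}}

Take $G_0,G_1\in\sG$ with $\varrho=\varrho_\bt(G_0,G_1)\le1$, and let $q_{ij},V_{ij}$ be as in the proof of the upper bound.

\medskip
1$^0$. \emph{The perturbation.}
Let $\zeta$ be smooth, supported in $[x_0-3r,x_0+3r]$ and equal to $1$ on $[x_0-2r,x_0+2r]$. Then $\xi(x)=\int\chi(v)\zeta(v+x)\,\rd v$ equals $1$ near $x_0$ and is supported in $[x_0-4r,x_0+4r]$. Put
\[
\phi(x)=\int_{-\infty}^x(G_1-G_0)(v)\,\rd v,\qquad\psi=\xi\phi,\qquad\bar G=\tfrac12G_*+\tfrac14(G_0+G_1).
\]
We have $\rd\psi'=\xi\,\rd(G_1-G_0)+(2\xi'\phi'+\xi''\phi)\,\rd x$, so $|\rd\psi'|\le C\rd\bar G$. The H\"older constant of $\psi'$ is at most $C$, because the derivatives of $G_0$ and $G_1$ are bounded on $I$. Thus the pair is admissible, and $\psi'(x_0)=G_1(x_0)-G_0(x_0)$. By Lemma~\ref{lem:two} it suffices to prove that $|\cD|\le C\varrho$.

The function $f_1$ has a constant value $f_{ij}$ on $E_i\times E_j$, $0\le i<j\le n$. It vanishes when $s$ and $y$ lie in the same cell; set $f_{ij}=0$ for $i\ge j$. Let $\Delta_i$ act on the variable $s$ and $\Delta_j$ on $y$. Integrating over cells as in \eqref{eq:p} gives $\cD=-\lambda\sum_{i,j}f_{ij}\Delta_i\Delta_j\psi(y-s)$. With $\Phi(s,y)=\phi(y-s)$ we have $\psi(y-s)=\int\chi_u(s)\zeta(y-u)\Phi(s,y)\,\rd u$. Therefore
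\begin{equation}\label{eq:D}
\cD=-\lambda\int\sum_{i,j=0}^nf_{ij}\,\mu^u_{ij}\,\rd u,\qquad
\mu^u_{ij}=\Delta_i\Delta_j\big[\chi_u(s)\zeta(y-u)\Phi(s,y)\big].
\end{equation}
The rows and columns of $\mu^u$ sum to zero. Put $\tilde\alpha_j=|E_j\cap B_u|$. Then $\mu^u_{ij}=0$ unless $\alpha_i\tilde\alpha_j>0$. For fixed $u$ we consider only such pairs, and we give them the weights
\[
N_{ij}=\alpha_i\tilde\alpha_j+\lambda^{-2}\nu\big((E_i\times E_j)\cap Q_u\big).
\]

\medskip
2$^0$. \emph{Use of the exchange symmetry.}
For $(s,y)\in Q_u$ let $f^\circ(s,y)$ be the average of
\[
f_1(s,y)-f_1(s,y')-f_1(s',y)+f_1(s',y')
\]
over $(s',y')\in Q_u$ with respect to Lebesgue measure. It has a constant value $f^\circ_{ij}$ on $(E_i\times E_j)\cap Q_u$. It differs from $f_1$ by a function of $s$ plus a function of $y$. Hence $\sum f_{ij}\mu^u_{ij}=\sum f^\circ_{ij}\mu^u_{ij}$.

Take expectations in \eqref{eq:exchange}, and use Jensen's inequality and \eqref{eq:nu}. This gives
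\[
\lambda^2\int_{Q_u}(f^\circ)^2\,\rd z\le C\lambda^2\int_{Q_u^2}f_2^2\,\rd z\,\rd z'\le C\int_{Q_u^2}f_2^2\,\rd\nu^2 .
\]
Each of the three averages which make up $f^\circ-f_1$ depends on at most one of $s,y$. Since the marginals of $\nu$ are $\lambda$ times Lebesgue measure, Jensen's inequality and \eqref{eq:nu} also give
\[
\int_{Q_u}(f^\circ)^2\,\rd\nu\le4\int_{Q_u}f_1^2\,\rd\nu+C\lambda\int_{Q_u}f_1^2\,\rd z\le C\int_{Q_u}f_1^2\,\rd\nu .
\]
A point belongs to $Q_u$ for a set of $u$ of measure at most $4r$. Adding the two bounds and using Lemma~\ref{lem:fock}, we obtain
\begin{equation}\label{eq:f}
\lambda^2\int\sum_{i,j}(f_{ij}^\circ)^2N_{ij}\,\rd u\le C .
\end{equation}

\medskip
3$^0$. \emph{Size of the localized perturbation.}
Let $W_u=[u-2r,u+x_0+4r]$, and let $\varrho_u^2$ be the sum of $q_{ij}^2/V_{ij}$ over $i\le j$ with $E_i,E_j\subset W_u$. Then $\int\varrho_u^2\,\rd u\le C\varrho^2$. We claim that
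\begin{equation}\label{eq:mu}
\sum_{i,j}(\mu^u_{ij})^2/N_{ij}\le C\varrho_u^2 .
\end{equation}
Lemma~\ref{lem:leibniz} also holds, with the same proof, for $\zeta(\cdot-u)$ and $B_u$. Denote the resulting quantities by $\tilde a_j,\tilde a_j',y_j$. As $\Delta_i\Delta_j\Phi=-q_{ij}$,
\begin{equation}\label{eq:four}
\mu^u_{ij}=-a_i\tilde a_jq_{ij}+a_i\tilde a_j'\,\Delta_i\Phi(\cdot,y_j)+a_i'\tilde a_j\,\Delta_j\Phi(s_i,\cdot)+a_i'\tilde a_j'\,\Phi(s_i,y_j).
\end{equation}
The first term occurs only if $E_i\times E_j\subset Q_u$. In that case $N_{ij}=v_{ij}(G^\theta)\ge V_{ij}/8$, so these terms contribute at most $C\varrho_u^2$ to \eqref{eq:mu}.

For the other terms we use $N_{ij}\ge c\,\alpha_i\tilde\alpha_j/\lambda_*$, which follows from \eqref{eq:nu}. By \eqref{eq:p}, $\Phi(t_k,t_l)=\sum_{k\le i\le j<l}q_{ij}$ for $k<l$. Hence, for $E_i\subset A_u$, the quantity $-\Delta_i\Phi(\cdot,y_j)$ is a sum of entries of row $i$ of $q$, over cells contained in $W_u$. Let $\varrho_{u,i}^2$ be the part of $\varrho_u^2$ which comes from row $i$. The Cauchy--Schwarz inequality and \eqref{eq:row} give
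\[
[\Delta_i\Phi(\cdot,y_j)]^2\le C\delta_i\,\varrho_{u,i}^2/\lambda_* .
\]
Here $\alpha_i=\delta_i$ and $|\tilde a_j'|\le C\tilde\alpha_j$. So the second terms of \eqref{eq:four} contribute at most $C\sum_{i,j}\tilde\alpha_j\varrho_{u,i}^2\le C\varrho_u^2$. The third terms are treated in the same way, with columns in place of rows. Summing \eqref{eq:row} over the cells in $W_u$ gives $\Phi(s_i,y_j)^2\le C\varrho_u^2/\lambda_*$. So the fourth terms contribute at most $C\varrho_u^2\sum_{i,j}\alpha_i\tilde\alpha_j\le C\varrho_u^2$. This proves \eqref{eq:mu}.

Now \eqref{eq:D}, \eqref{eq:f}, \eqref{eq:mu} and the Cauchy--Schwarz inequality give $|\cD|\le C\varrho$. \qed

\subsection{Lower bound in Theorem~\ref{th:optimal}}

For a sequential design the cells are random, and $f_1$ need not be constant on them. We work with $g_1$ and $g_2$ instead. Put
\[
\|\psi\|_*=\sup_{\ell>0}\ell^{-1/2}\|\psi'(\cdot+\ell)-\psi'\|_2 .
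\]

\begin{lemma}\label{lem:seq}
Let $(\bar G,\psi)$ be admissible, with $\psi$ smooth and supported in $[x_0-r,x_0+r]$. For every sequential design,
\[
|\cD|\le C\min\Big\{\lambda n\|\psi'\|_1,\ \sqrt{\lambda_*n}\,\|\psi\|_*,\ \sqrt{\lambda_*(T+1)}\,\|\psi''\|_2\Big\}.
\]
\end{lemma}

\begin{proof}
1$^0$. \emph{Two properties of the random cells.}
Let $E_k=(t_k,t_{k+1}]$ be the cells produced by $\eta$; empty cells are ignored.
\begin{itemize}
\item[(a)] The cell containing $s$ is a function of $\eta_s$, since both its endpoints are determined by readings taken before $s$.
\item[(b)] For fixed $\eta$ and $y$, the map $s\mapsto D_{(s,y)}F$ is constant on $E_k\cap(-\infty,y)$. Indeed, an extra customer arriving in $E_k$ changes neither the first $k$ readings nor $t_{k+1}$. At any time $t\ge t_{k+1}$ it is present if and only if $t<y$.
\end{itemize}
By (b) and $|D_zF|\le1$,
\[
|\cD|=\lambda\Big|\rE\iint D_{(s,y)}F\;\psi''(y-s)\,\rd s\,\rd y\Big|
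\le\lambda\,\rE\sum_{k=0}^n\|\psi'(\cdot-t_k)-\psi'(\cdot-t_{k+1})\|_1\le2\lambda n\|\psi'\|_1 .
\]

2$^0$. \emph{Localization.}
Put $\mu_u(s,y)=-\partial_s[\chi_u(s)\psi'(y-s)]$. This function is supported in $Q_u$, its integral in either variable is zero, and $\int\mu_u(s,y)\,\rd u=\psi''(y-s)$. Hence
\[
\cD=\lambda\int\rE\int_{Q_u}D_zF\;\mu_u(z)\,\rd z\,\rd u ;
\]
only a bounded set of $u$ contributes. For $s\in E_k\cap A_u$ let $\bar\mu_u(s,y)$ be the average of $\mu_u(\cdot,y)$ over $E_k\cap A_u$. By (a), it is a function of $\eta_s$. Let
\[
\cM=\rE\int\!\!\int_{Q_u}\bar\mu_u^2\,\rd z\,\rd u .
\]
In the formula for $\cD$ we may replace $\mu_u$ by $\bar\mu_u$, by (b), and then $D_zF$ by $g_1(z)$, by conditioning on $\eta_s$. Lemma~\ref{lem:fock} and \eqref{eq:nu} give $\rE\int\!\int_{Q_u}g_1^2\,\rd z\,\rd u\le C/\lambda$. Therefore $|\cD|\le C\sqrt{\lambda\cM}$.

3$^0$. \emph{A bound free of $\lambda$.}
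Let $Q_u'=(u+2r,u+3r]\times B_u$; inequality \eqref{eq:nu} holds on this rectangle too. Since $\mu_u$ has zero marginals, we may replace $D_zF$ in the formula for $\cD$ by the left side of \eqref{eq:exchange}, averaged over $(s',y')\in Q_u'$. By (b) this expression is constant in $s$ on each $E_k\cap A_u$, so $\mu_u$ may again be replaced by $\bar\mu_u$. Now apply \eqref{eq:exchange} and condition on $\eta_s$, noting that $s<s'$:
\[
\cD=\frac{\lambda}{|Q_0'|}\int\rE\int_{Q_u\times Q_u'}\bar\mu_u(s,y)\big[g_2((s,y'),(s',y))-g_2((s,y),(s',y'))\big]\,\rd z\,\rd z'\,\rd u .
\]
The domain is invariant under exchange of $y$ and $y'$. By Lemma~\ref{lem:fock} and \eqref{eq:nu},
\[
\rE\int\!\!\int_{Q_u\times Q_u'}g_2^2\,\rd z\,\rd z'\,\rd u\le C/\lambda^2.
\]
Hence $|\cD|\le C\sqrt\cM$. Together with step 2$^0$ this gives $|\cD|\le C\sqrt{\lambda_*\cM}$.

4$^0$. \emph{Bounds on $\cM$.}
Consider the function $f(t)=\psi'(\cdot-t)$ with values in $L_2(\mathbb R)$. By the definition of $\bar\mu_u$,
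\[
\int_{Q_u}\bar\mu_u^2\,\rd z=\sum_{k:\,\alpha_k>0}\alpha_k^{-1}\|\Delta_k(\chi_uf)\|_2^2 .
\]
Taking $\ell=2r$ shows that $\|\psi'\|_2^2\le r\|\psi\|_*^2$. By Lemma~\ref{lem:leibniz} each term of the sum is then at most $C\|\psi\|_*^2$. The $k$th term vanishes unless $u$ is within $r$ of $t_k$ or $t_{k+1}$. Thus $\cM\le Cn\|\psi\|_*^2$.

The whole sum vanishes for $u\notin[-r,T+r]$. By Jensen's inequality it is at most $\|\mu_u\|_2^2\le C\|\psi''\|_2^2$. Thus $\cM\le C(T+1)\|\psi''\|_2^2$.
\end{proof}

It remains to choose one perturbation for each term of \eqref{eq:rate}. Let $\kappa$ be smooth, even and supported in $[-1,1]$, with $\kappa(0)=1$. For $0<h\le r$ and $|v|\le1$ put
\[
\psi_{h,v}(x)=(x-x_0-hv)\,\kappa\big((x-x_0)/h\big),\qquad\psi_h=\psi_{h,0}.
\]
Then $\psi_{h,v}'(x_0)=1$, $|\psi_{h,v}'|\le C$ and $|\psi_{h,v}''|\le C/h$. The H\"older constant of $\psi_{h,v}'$ is at most $Ch^{-\beta}$.

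\medskip
\emph{First term.}
Take $\bar G=G_*$ and $\psi=a\psi_r$, where $a=\min\{1,[\lambda_*(T+1)]^{-1/2}\}$. The pair is admissible, and $|\cD|\le C$ by Lemma~\ref{lem:seq}. Lemma~\ref{lem:two} gives
\[
\cR^*(\bt)\ge ca\ge c\min\{1,(\lambda_*T)^{-1/2}\}.
\]

\emph{Second term.}
Let $N=e+\lambda_*n$, and let $J'$ be the largest integer with $2^{J'\max\{\beta,1\}}\le\sqrt N$. Take $\bar G=G_*$ and
\[
\psi=N^{-1/2}\sum_{j=0}^{J'}\psi_{r2^{-j}} .
\]
Summing geometric series, we find that $|\psi''|$ and the H\"older constant of $\psi'$ are at most $C$. So the pair is admissible. Next,
\[
\|\psi_h'(\cdot+\ell)-\psi_h'\|_2\le C\min\{h^{1/2},\ell h^{-1/2}\},
\]
and the sum of these bounds over $h=r2^{-j}$, $j\ge0$, is at most $C\ell^{1/2}$. Hence $\|\psi\|_*\le CN^{-1/2}$ whatever the number of scales, and $|\cD|\le C$. At $x_0$, on the other hand, the scales add up: $\psi'(x_0)=(J'+1)N^{-1/2}$. Therefore
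\[
\cR^*(\bt)\ge c\,\frac{\ln N}{\sqrt N}\ge c\min\Big\{1,\frac{\ln(e+\lambda_*n)}{\sqrt{\lambda_*n}}\Big\}.
\]

\emph{Third term.}
Let $H$ be a smooth distribution function whose density is supported in $[-2,2]$ and positive on $[-1,1]$. Put
\[
\bar G_h(x)=(1-c_*h^\beta)G_*(x)+c_*h^\beta H\big((x-x_0)/h\big).
\]
Its density is at least $cc_*h^{\beta-1}$ on the support of $\psi_{h,v}$. Hence, for a small constant $c_*$, the pairs $(\bar G_h,h^\beta\psi_{h,v})$ are admissible for all $h\le r$ and $|v|\le1$. Take $v=0$ and $h=\min\{r,(\lambda n)^{-1/(\beta+1)}\}$. Then $|\cD|\le C\lambda nh^{\beta+1}\le C$, and
\[
\cR^*(\bt)\ge ch^\beta\ge c\min\{1,(\lambda n)^{-\beta/(\beta+1)}\}.
\]

The three bounds hold for every sequential design, so $\cR^{\rm seq}_{n,T}\ge c\min\{1,\varphi\}$. \qed

\subsection{Proof of Corollary~\ref{cor:grid}}

Let $\ell=\lfloor\beta\rfloor+1$, and assume that $(\ell+1)\delta\le2d$ and $T>x_0+d$. Choose grid points $k\delta,\dots,(k+\ell)\delta$ within $(\ell+1)\delta/2$ of $x_0$; they lie in $I$. Let $P$ be the polynomial of degree at most $\ell$ which interpolates $\Gamma$ at these points. There $\Gamma$ differs from its Taylor polynomial of degree $\ell$ at $x_0$ by at most $C(\beta)L\delta^{\beta+1}$. Hence $|P'(x_0)-G(x_0)|\le C(\beta)L\delta^\beta$. By scaling,
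\[
P'(x_0)=\frac1\delta\sum_{m=k}^{k+\ell-1}\gamma_m\big[\Gamma((m+1)\delta)-\Gamma(m\delta)\big],\qquad|\gamma_m|\le C(\beta).
\]
By \eqref{eq:p} the bracket equals $\sum_{j=i}^{i+m}p_{ij}$ for every $1\le i\le n'$, where $n'=n-k-\ell$. So
\[
\frac1{n'\delta}\sum_{i=1}^{n'}\sum_{m=k}^{k+\ell-1}\gamma_m\sum_{j=i}^{i+m}Z_{ij}
\]
is unbiased for $P'(x_0)$. By Proposition~\ref{pr:var} and \eqref{eq:row} its variance is at most $C(\beta)(x_0+1/\lambda)/(n'\delta)$, and $n'\delta\ge T-x_0-d$. This proves \eqref{eq:grid}. The upper bound in the first statement follows, since it is trivial when $(\ell+1)\delta>2d$ or $T\le2(x_0+d)$.

For the lower bound, Theorem~\ref{th:optimal} gives $\cR^*(\bt)\ge c\min\{1,(\lambda_*T)^{-1/2}\}$. Next let $h=\min\{r,\delta/3\}$. The interval $[x_0-h,x_0+h]$ contains at most one point of $\delta\mathbb Z$, so $\psi_{h,v}$ vanishes on $\delta\mathbb Z$ for a suitable $v$. For the admissible pair $(\bar G_h,h^\beta\psi_{h,v})$, formula \eqref{eq:p} gives $\varrho_\bt(G^0,G^{\theta_0})=0$. Thus $\omega(\bt)\ge\theta_0h^\beta\ge c\min\{1,\delta^\beta\}$, and Theorem~\ref{th:design} completes the proof. \qed

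\begin{thebibliography}{99}
\bibitem{BKV} F.~Baccelli, B.~Kauffmann and D.~Veitch (2009). Inverse problems in queueing theory and Internet probing. \emph{Queueing Syst.} {\bf 63}, 59--107.
\bibitem{BP} N.~H.~Bingham and S.~M.~Pitts (1999). Non-parametric estimation for the $M/G/\infty$ queue. \emph{Ann. Inst. Statist. Math.} {\bf 51}, 71--97.
\bibitem{Brown} M.~Brown (1970). An $M/G/\infty$ estimation problem. \emph{Ann. Math. Statist.} {\bf 41}, 651--654.
\bibitem{Donoho} D.~L.~Donoho (1994). Statistical estimation and optimal recovery. \emph{Ann. Statist.} {\bf 22}, 238--270.
\bibitem{DL} D.~L.~Donoho and R.~C.~Liu (1991). Geometrizing rates of convergence, II. \emph{Ann. Statist.} {\bf 19}, 633--667.
\bibitem{Giles} M.~B.~Giles (2008). Multilevel Monte Carlo path simulation. \emph{Oper. Res.} {\bf 56}, 607--617.
\bibitem{G16} A.~Goldenshluger (2015). Nonparametric estimation of service time distribution in the $M/G/\infty$ queue and related estimation problems. arXiv:1508.00076. Journal version: \emph{Adv. in Appl. Probab.} {\bf 48} (2016), 1117--1138.
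\bibitem{G18} A.~Goldenshluger (2018). The $M/G/\infty$ estimation problem revisited. \emph{Bernoulli} {\bf 24}, 2531--2568.
\bibitem{GK} A.~Goldenshluger and D.~T.~Koops (2019). Nonparametric estimation of service time characteristics in infinite-server queues with nonstationary Poisson input. \emph{Stoch. Syst.} {\bf 9}, 183--207.
\bibitem{JN} A.~Juditsky and A.~Nemirovski (2009). Nonparametric estimation by convex programming. \emph{Ann. Statist.} {\bf 37}, 2278--2300.
\bibitem{LP} G.~Last and M.~D.~Penrose (2011). Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields} {\bf 150}, 663--690.
\bibitem{MZ} I.~Molchanov and S.~Zuyev (2000). Variational analysis of functionals of Poisson processes. \emph{Math. Oper. Res.} {\bf 25}, 485--508.
\bibitem{Parker} B.~M.~Parker, S.~Gilmour, J.~Schormans and H.~Maruri-Aguilar (2015). Optimal design of measurements on queueing systems. \emph{Queueing Syst.} {\bf 79}, 365--390.
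\bibitem{PS} J.~Pickands and R.~A.~Stine (1997). Estimation for an $M/G/\infty$ queue with incomplete information. \emph{Biometrika} {\bf 84}, 295--308.
\bibitem{SV} O.~Sauri and A.~E.~D.~Veraart (2022). Nonparametric estimation of trawl processes: theory and applications. arXiv:2209.05894.
\bibitem{Sion} M.~Sion (1958). On general minimax theorems. \emph{Pacific J. Math.} {\bf 8}, 171--176.
\end{thebibliography}

\end{document}
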